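\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\hH}{{\mathcal H}}
\newcommand{\lL}{{\mathcal L}}
\newcommand{\oO}{{\mathcal O}}
\newcommand{\uU}{{\mathcal U}}
\newcommand{\zZ}{{\mathcal Z}}
\newcommand{\p}{\partial}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\Cloc}{C^\infty_{\operatorname{loc}}}
\numberwithin{equation}{section}

\title[Embedded holomorphic curves and degenerate orbits]{Compactness for Embedded Pseudoholomorphic Curves in $3$--manifolds without Nondegeneracy}
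\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a compactness theorem for holomorphic curves in the symplectization of a $3$--manifold whose projections to the $3$--manifold are embedded. The only hypothesis is an energy bound: the stable Hamiltonian structures may be arbitrarily degenerate, and the genus is bounded automatically. Wendl showed that in the nondegenerate case, limits of such curves have no nodes or nontrivial branching. We show that this can fail for degenerate flows, and that it fails exactly when asymptotic orbits collide at a puncture whose winding stays away from the rotation number. We also compute the Euler characteristic lost in a collision and determine the multiplicities of the breaking orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A holomorphic curve in the symplectization $\RR\times M$ of a $3$--manifold is \emph{nicely embedded} if its projection to $M$ is an embedding. Finite energy foliations and global surfaces of section are built from such curves \cite{HWZ98,HWZ03}, and much of their usefulness comes from the way they degenerate. Wendl \cite[Theorem~1]{Wendl} proved that if the limiting flow is nondegenerate, then a limit of nicely embedded curves in the sense of Symplectic Field Theory \cite{BEHWZ} has no nodes, has no multiply covered components other than trivial cylinders, and breaks only along very special orbits.

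Flows that arise in practice are often degenerate, or cannot be shown to be nondegenerate. One then approximates by nondegenerate flows and passes to a limit, which is precisely the situation that Wendl's theorem does not cover. Outside the Morse--Bott case the SFT compactness theorem is not available either, and an end of a finite energy curve need not converge to a single orbit \cite{Siefring17}.

This paper determines what happens when nothing is assumed about the flow. The statement one would hope for, namely Wendl's theorem with the word ``nondegenerate'' deleted, is false already for the Hopf flow on $S^3$. We show that there is only one way for it to fail, which involves the asymptotic orbits of the sequence itself. Degeneracy of all other orbits is harmless. We also remove the assumption that the genus is bounded.

\subsection{Setup and main results}

Let $M$ be a closed oriented $3$--manifold. As in \cite{Wendl}, a \emph{stable Hamiltonian structure} $\hH=(\xi,X,\omega,J)$ consists of a cooriented plane field $\xi$, a closed $2$--form $\omega$ that is nondegenerate on $\xi$, a vector field $X$ that spans $\ker\omega$ and whose flow preserves $\xi$, and an $\omega$--compatible complex structure $J$ on $\xi$. Let $\lambda$ be the $1$--form with kernel $\xi$ and $\lambda(X)=1$, and let $\pi:TM\to\xi$ be the projection along $X$. Convergence $\hH_k\to\hH$ is in $C^\infty$.

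Extend $J$ to a translation invariant almost complex structure $\tilde J$ on $\RR\times M$ by $\tilde J\p_a=X$. A \emph{finite energy surface} is a proper nonconstant $\tilde J$--holomorphic map $\tilde u=(a,u):\dot\Sigma\to\RR\times M$, defined on a closed connected Riemann surface with finitely many punctures, for which
$$
E(\tilde u)=\int u^*\omega+\sup_{\varphi}\int\tilde u^*(d\varphi(a)\wedge\lambda)<\infty .
$$
Here $\varphi$ ranges over smooth nondecreasing functions $\RR\to[0,1]$. The first term is the \emph{$\omega$--energy}. We call $\tilde u$ \emph{trivial} if it vanishes, \emph{nontrivial} otherwise, and \emph{nicely embedded} if $u$ is an embedding. A trivial surface is a branched cover of $\RR\times\gamma_0$ for a simple periodic orbit $\gamma_0$. The \emph{trivial cylinder} over an orbit $\gamma=(x,T)$ is the map $(s,t)\mapsto(Ts,x(Tt))$, where $t\in S^1=\RR/\ZZ$.

Given a trivialization of $\xi$ along $\gamma$, the \emph{rotation number} $\theta(\gamma)\in\RR$ is the average number of turns per period made by a nonzero solution of the linearized flow. It varies continuously with $\gamma$ and $\hH$, and $\theta(\gamma_0^m)=m\theta(\gamma_0)$. We call $\gamma_0^m$ \emph{minimally resonant} if $\gamma_0$ is simple and $m$ is the least positive integer with $m\theta(\gamma_0)\in\ZZ$. A nondegenerate orbit has this property exactly when it is simple and even, or is the double cover of a simple odd hyperbolic orbit.

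Near a positive or negative puncture $p$ we use cylindrical coordinates $(s,t)$ with $s\to\pm\infty$. The subsequential limits of the loops $u(s,\cdot)$ are periodic orbits, called the \emph{limit orbits} at $p$. If $\tilde u$ is nicely embedded, then $\eta:=\pi\p_su$ has no zeros. Let $w$ be its winding number along a loop close to a limit orbit $\gamma$, and define the \emph{gap} of $p$ by
$$
\delta(p)=\pm(\theta(\gamma)-w).
$$
By Prop.~\ref{prop:end}, the gap is well defined and nonnegative, and if it is positive then the limit orbit is unique.

\begin{defn}\label{defn:collision}
Let $\hH_k\to\hH$, and let $\tilde u_k$ be nicely embedded and $\tilde J_k$--holomorphic. The sequence has a \emph{collision} at a simple orbit $\gamma_0$ of $X$ if there are simple orbits $g_k,g_k'$ of $X_k$, underlying limit orbits of $\tilde u_k$ and converging to covers of $\gamma_0$, such that either $g_k\ne g_k'$ for all $k$, or $g_k$ converges to a multiple cover of $\gamma_0$. The collision is \emph{fast} if $g_k$ belongs to a puncture $p_k$ with $\inf_k\delta(p_k)>0$.
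\end{defn}

Convergence to a building is defined in \S\ref{sec:buildings}. It differs from SFT convergence only on the long cylindrical parts of the domain, which we call \emph{necks}. A neck may now drift along a set of degenerate orbits, and it may contain nontrivial holomorphic cylinders. We record all pointed limits taken inside the necks and call them \emph{neck cylinders}. A \emph{piece} of the limit is a component or a neck cylinder, and a \emph{breaking orbit} is the orbit of a trivial neck cylinder. A breaking orbit is \emph{interior} if it is not joined to a puncture by a part of the limit lying over that orbit (Definition~\ref{defn:cluster}).

\begin{thm}\label{thm:compact}
Let $\hH_k\to\hH$ be any convergent sequence of stable Hamiltonian structures on $M$, and let $\tilde u_k$ be nicely embedded $\tilde J_k$--holomorphic finite energy surfaces with $\sup_kE(\tilde u_k)<\infty$. Then the genus and number of punctures of $\tilde u_k$ are bounded, and a subsequence converges to a stable building. Every such limit has the following properties.
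\begin{enumerate}
\item Its nontrivial pieces are nicely embedded. Their projections are pairwise disjoint or identical, and can meet the projection of a trivial piece only at a node.
\item Every interior breaking orbit is minimally resonant.
\end{enumerate}
\end{thm}

Extending \cite{Wendl}, we call the limit \emph{nicely embedded} if it has no nodes, each piece is a trivial cylinder or is nicely embedded, the projections of any two pieces are disjoint or agree up to parametrization, and each interior breaking orbit is minimally resonant.

\begin{thm}\label{thm:criterion}
A limit as in Theorem~\ref{thm:compact} is nicely embedded if and only if no subsequence of the convergent sequence has a fast collision.
\end{thm}

The failure at a collision can be measured exactly. Suppose $b$ strands of asymptotic orbits come together at $\gamma_0$. Theorem~\ref{thm:cluster} shows that the part $P$ of the curve that collapses onto $\gamma_0$ has Euler characteristic
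$$
\chi(P)=(1-b)\,\phi(P),
$$
where the \emph{flux} $\phi(P)$ is read off from the nontrivial pieces adjacent to~$P$.

\begin{cor}\label{cor:main}
The limit is nicely embedded in each of the following cases.
\begin{enumerate}
\item The limit orbits of $\tilde u_k$ cover a link that converges smoothly to an embedded link, for example a fixed one.
\item Every orbit of $X$ that is a subsequential limit of limit orbits of the $\tilde u_k$ is nondegenerate.
\end{enumerate}
\end{cor}

When $\hH$ itself is nondegenerate, the second case is \cite[Theorem~1]{Wendl}.

\subsection{Examples}

For the first two examples, identify the symplectization of the standard contact $S^3$ with $\CC^2\setminus\{0\}$, so that translations become real dilations. If $F$ is a homogeneous rational function of nonzero degree, then $\{F=1\}$ meets each real ray at most once. It is therefore nicely embedded (Lemma~\ref{lemma:injective}), and its energy is bounded in terms of its degree as an algebraic curve. In both examples $\gamma_0=\{z_1=0\}\cap S^3$ and $\epsilon\to0$.

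\begin{example}[a node]
Take $F=z_2(z_1-\epsilon z_2)/(z_1+\epsilon z_2)$. The curve is the pair of pants $z_1(z_2-1)=\epsilon z_2(z_2+1)$. Its limit is the plane $\{z_2=1\}$ joined by a node to the trivial cylinder over $\gamma_0$. Here $b=2$ and $\phi=1$.
\end{example}

\begin{example}[a branched cover]
Take $F=\prod_{i=1}^d(z_1-\epsilon c_iz_2)$ with distinct nonzero $c_i$ and $d\ge2$. The lower level of the limit consists of the $d$ planes $\{z_1^d=1\}$. Dilating by $\epsilon$ reveals the upper level, which is the map $(z_1,y)\mapsto(0,y)$ on the curve $\prod_i(z_1-c_iy)=1$ with $y\ne0$. This is a branched cover of $\RR\times\gamma_0$ of genus $(d-1)(d-2)/2$. Here $b=\phi=d$.
\end{example}

\begin{example}[higher multiplicities and drift]
Let $q\ge3$, let $\nu$ be coprime to $q$, and let $M$ be the quotient of $S^1\times S^2$ by $(\tau,z)\mapsto(\tau+1/q,e^{2\pi i\nu/q}z)$. Choose an invariant function $H$ on the round $S^2$ that has isolated critical points and equals $\operatorname{Re}z^q$ near $0$. Set
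$$
\xi=TS^2,\quad J=i,\quad X=\p_\tau+i\nabla H,\quad\omega=\omega_{S^2}+d\tau\wedge dH .
$$
Each nonconstant solution of $\dot y=-\nabla H(y)$ gives a holomorphic cylinder $(s,t)\mapsto(s,t,y(s))$, which is nicely embedded because $H$ is strictly monotone along $y$. Flow lines passing ever closer to $0$ break along the $q$--fold cover of the orbit $\{z=0\}$, whose rotation number is $\pm\nu/q$ modulo $\ZZ$. So every multiplicity occurs in Theorem~\ref{thm:compact}(2). If instead we fix a flow line and replace $H$ by $H/k$, the limit has no nontrivial pieces at all, and its necks drift along the flow line.
\end{example}

\subsection{Discussion}

For nondegenerate flows, the restrictions on breaking orbits in \cite{Wendl} were developed further by Fish and Siefring \cite{FS} and by Cioba and Wendl \cite{CW}, using Siefring's intersection theory \cite{Siefring11}. For degenerate flows, compactness results for particular nicely embedded curves of genus zero are central to \cite{HWZ98,HSW,dPHKS,CGHHL}. There one controls the rate of convergence at the punctures, in the spirit of Hryniewicz's fast planes \cite{Hryniewicz}, from which we take the word ``fast''. A partial form of SFT compactness without nondegeneracy appears in \cite{AFM}. Drifting necks generalize the cascades of Bourgeois \cite{Bourgeois}. That energy bounds genus is known for embedded curves of nondegenerate flows by an argument of Hutchings \cite{Hutchings}; see \cite{Zhang} for closed simple curves.

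We use neither Fredholm indices nor asymptotic intersection numbers. Two ideas come from \cite{Wendl}: ordering sheets along the flow to exclude nontrivial multiple covers, and computing homology classes in the complement of an orbit. Counting the zeros of $\pi Tu$ by winding numbers goes back to \cite{HWZ95}, and our estimates on long cylinders are variants of those in \cite{HWZ02}. The main new steps are the analysis of necks leaving a degenerate orbit (Lemma~\ref{lemma:exit}), the formula for $\chi(P)$, and the control of homology classes under drift (Lemma~\ref{lemma:flux}). We do not treat gluing or nontrivial cobordisms, and we do not claim that a neck contains only finitely many nontrivial cylinders.

\section{Holomorphic buildings and necks}\label{sec:buildings}

Fix a sequence $\hH_k\to\hH$ and an energy bound $E_0$. In this section ``holomorphic'' refers to $\tilde J$ or to $\tilde J_k$ with $k$ large. Maps to $\RR\times M$ are always compared after $\RR$--translation. For a function $f(s,t)$ we write $\|f(s)\|=\max_t|f(s,t)|$. We use the metric $da^2+\lambda^2+\omega(\pi\cdot,J\pi\cdot)$, whose area form on a holomorphic curve is $da\wedge\lambda+\omega$. Thus
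\begin{equation}\label{eqn:slab}
\operatorname{area}\{c\le a\le c+1\}\le E_0\qquad\text{for all }c\in\RR .
\end{equation}
The periods of all orbits of $X$ and $X_k$ are at least some $T_{\min}>0$.

\begin{lemma}\label{lemma:small}
The following hold for holomorphic maps $\tilde u$ of energy at most $E_0$.
\begin{enumerate}
\item There are $\hbar_0,C>0$ such that if $\tilde u$ is defined on the unit disk $\DD$ and has $\omega$--energy at most $\hbar_0$, then $|d\tilde u(0)|\le C$.
\item Given $B,\epsilon>0$, there are $\hbar,R>0$ with the following property. If $\tilde u$ is defined on $[-R,R]\times S^1$, with $|d\tilde u|\le B$ and $\omega$--energy at most $\hbar$ on each segment of unit length, then on $[-1,1]\times S^1$ it is $\epsilon$--close in $C^1$ to a map $(Ts,x(Tt))$, where $T=0$ or $|T|$ is a period of the trajectory $x$.
\item There are $\epsilon,R>0$ such that $|d\tilde u|\le\epsilon$ on $[-R,R]\times S^1$ implies $\|d\tilde u(0)\|\le\frac12\max|d\tilde u|$.
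\end{enumerate}
\end{lemma}

\begin{proof}
A holomorphic map on $\CC$ with zero $\omega$--energy has the form $(\operatorname{Re}f,x(\operatorname{Im}f))$ with $f$ entire. If its gradient is bounded, then $f$ is affine. If (1) failed, rescaling as in \cite{Hofer} would give such a map with $f$ nonconstant and finite energy, which is impossible. If (2) failed, a limit would be such a map that is periodic in $t$, and these are the maps listed. If (3) failed, dilating the target by $1/\|d\tilde u(0)\|$ would give a nonconstant holomorphic map $\RR\times S^1\to\CC^2$ with bounded derivative, and there is none.
\end{proof}

For $\epsilon$ small, a long cylinder to which (2) applies everywhere is of one of two kinds. Either $T=0$ throughout, and then $|d\tilde u|$ decays exponentially away from the boundary by (3). Or $T$ has constant sign and $|\p_sa|\ge T_{\min}/2$. Applied to a puncture, this gives the familiar alternative: the puncture is removable, or the gradient is bounded and every sequence of shifts $s_n\to\pm\infty$ has a subsequence converging in $\Cloc$ to a trivial cylinder. By \eqref{eqn:slab}, limit orbits have period at most $E_0$, and there are at most $2E_0/T_{\min}$ punctures.

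A \emph{building} consists of a connected nodal Riemann surface $S$ with punctures, whose pairs of double points are divided into \emph{nodes} and \emph{breaking pairs}, together with a holomorphic map on each component. Each of these maps is constant or a finite energy surface, and its punctures are the punctures of $S$ and the points of the breaking pairs. The maps agree at the nodes. The building is \emph{stable} if each constant component has negative Euler characteristic after its nodal points are removed.

Choose disjoint coordinate disks about the punctures and double points. Gluing cylinders to their complement gives surfaces with one \emph{neck} $[0,L_k]\times S^1$, $L_k\to\infty$, for each pair of double points, and one half-infinite neck for each puncture. Each compact subset of $S$ that avoids the special points embeds in these surfaces for large $k$. A sequence $s_k$ in a neck is \emph{deep} if its distance from the boundary of the neck tends to infinity.

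\begin{defn}\label{defn:convergence}
A sequence $\tilde u_k$ \emph{converges} to the building if its domains can be identified with such surfaces, holomorphically on the necks, so that the following hold.
\begin{enumerate}
\item On each component, the complex structures and the maps converge in $\Cloc$ away from the special points.
\item The gradients are uniformly bounded on the necks.
\item In the neck of a node, the loops $u_k(s_k,\cdot)$ converge to the image of the node for each deep sequence $s_k$.
\item In the other necks, each deep sequence has a subsequence along which $\tilde u_k(s_k+\cdot,\cdot)$ converges in $\Cloc$ to a finite energy cylinder, positive at $s=+\infty$ and negative at $s=-\infty$. These limits are the \emph{neck cylinders}. Each of them is also the limit along some deep sequence defined for all $k$.
\end{enumerate}
\end{defn}

The last sentence of (4) can always be arranged by passing to a subsequence. Indeed, the shifted maps are uniformly Lipschitz, so the pairs (shifted map, reciprocal of one plus the distance to the boundary) form subsets of a compact metric space, and a subsequence of their closures converges in the Hausdorff metric. Any neck cylinder can be \emph{inserted} as an additional component, by cutting its neck in two and passing to a subsequence again. Statements proved for the components of all limits therefore hold for all pieces.

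A neck as in (4) is \emph{straight} if all its neck cylinders are trivial cylinders over one orbit. A sequence that converges in the sense of \cite{BEHWZ} has a subsequence converging to the same building in our sense, with all such necks straight.

\begin{prop}\label{prop:compactness}
A sequence of $\tilde J_k$--holomorphic finite energy surfaces with bounded energy and genus has a subsequence converging to a stable building.
\end{prop}

\begin{proof}
Fix $\hbar\le\hbar_0$. Remove three points from $\dot\Sigma_k$ and give the result its complete hyperbolic metric. Among the metric balls of $\omega$--energy at least $\hbar$, choose one whose radius is at most twice the infimum, which is positive. Repeat among the balls disjoint from those already chosen. This stops after at most $E_0/\hbar$ steps. Mark the centers and the three removed points. Any ball $B(x,\rho)$ of $\omega$--energy at least $\hbar$ meets a chosen ball of radius at most $2\rho$, so $B(x,3\rho)$ contains a marked point.

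Let $f:\DD\to\dot\Sigma_k$ be an injective holomorphic map that avoids the marked points. Koebe's theorems, applied to its lift to the universal cover, give a universal $r_0>0$ and some $\rho$ with
$$
f(r_0\DD)\subset B(f(0),\rho),\qquad B(f(0),3\rho)\subset f(\DD).
$$
So $f(r_0\DD)$ has $\omega$--energy less than $\hbar$, and Lemma~\ref{lemma:small}(1) bounds $|d(\tilde u_k\circ f)(0)|$ independently of $k$, $f$ and $\hbar$.

Pass to a Deligne--Mumford limit of the marked domains. The gradient bound gives (1) and (2) for a subsequence. Each unit segment of a neck has $\omega$--energy at most a universal multiple of $\hbar$. For small $\hbar$, the alternative following Lemma~\ref{lemma:small} therefore applies to each neck, and yields (3) or (4). The limit is not entirely constant, since a closed holomorphic curve in a small ball is constant. Finally, forget the marked points and contract the unstable constant spheres, as in the proof of Gromov's theorem. No energy concentrates on these spheres, so (1)--(4) persist.
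\end{proof}

\begin{defn}\label{defn:cluster}
Delete from the limit all nontrivial components and all necks as in (4) that are not straight. The remaining components, nodes and necks fall into connected groups, called \emph{clusters}. The half-infinite necks in a cluster are its \emph{ends}. The places where it was attached to something deleted are its \emph{exits}; an exit is \emph{nodal} if it occurs at a node and is an \emph{orbit exit} otherwise. A breaking orbit is \emph{interior} if, after its trivial cylinder is inserted, the cluster containing that cylinder has no ends.
\end{defn}

A cluster $P$ projects to a single simple orbit or to a point. Let $\chi(P)$ be the Euler characteristic of the corresponding part of $\dot\Sigma_k$. It is the sum of the Euler characteristics of the components of $P$ with their special points removed. A trivial component has punctures of both signs, so stability gives
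\begin{equation}\label{eqn:stable}
\chi(P)\le0,
\end{equation}
with equality only if all components of $P$ are trivial cylinders without nodal points. We call $P$ \emph{cylindrical} if it has no nodes and all its components are trivial cylinders. Such a cluster is a chain, since $a_k$ increases along it. For nicely embedded SFT limits, the interior breaking orbits are thus the nontrivial breaking orbits of \cite{Wendl}.

\section{Asymptotic eigenfunctions}

A \emph{tube} about a simple orbit $\gamma_0$ is a small neighborhood $N$ with coordinates $(\tau,z)\in S^1\times\CC$ such that $\gamma_0=\{z=0\}$, $d\tau(X)>0$, and $dz|_\xi$ is a trivialization that is unitary along $\gamma_0$. We use $dz$ to trivialize both $\xi$ and $\xi_k$ on $N$, and write
$$
N_\rho=\{|z|\le\rho\},\qquad\theta_0=\theta(\gamma_0).
$$
The \emph{degree} of a loop in $N$ is $\int d\tau$. Its \emph{winding around $\gamma_0$} is the winding number of $z$ along it.

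The asymptotic operator of an orbit $\gamma$ of period $T$ is $A_\gamma=-TJ\lL_X$, acting on sections of $\xi$ along $\gamma$. It is self-adjoint with discrete spectrum, and its kernel consists of the periodic solutions of the linearized flow. An eigenfunction $e$ with eigenvalue $\mu$ solves $T\lL_Xe=\mu Je$. It has no zeros, and its argument satisfies the equation for the argument of the linearized flow with $\mu$ added. Hence
\begin{equation}\label{eqn:eigen}
\mu\le0\ \Rightarrow\ \wind(e)\le\theta(\gamma),\qquad
\mu\ge0\ \Rightarrow\ \wind(e)\ge\theta(\gamma).
\end{equation}

Orbits of $X_k$ in $N$ are graphs $z=g(\tau)$. If $g_k$ is a simple orbit converging to $\gamma_0^r$, define a closed $1$--form on $N\setminus g_k$ by
\begin{equation}\label{eqn:sigma}
\Pi_k=\prod_{i=1}^r\big(z-g_k(\tau+i)\big),\qquad
\sigma_k=\frac1{2\pi}\,d\arg\Pi_k-r\theta_0\,d\tau .
\end{equation}

\begin{lemma}\label{lemma:orbits}
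The following hold for large $k$.
\begin{enumerate}
\item If $g_k,g_k':\RR/m\ZZ\to\CC$ are distinct functions converging to $0$ whose graphs are orbits of $X_k$, then $\gamma_0^m$ is degenerate and $\wind(g_k-g_k')=m\theta_0$.
\item Let $g_k$ be as in \eqref{eqn:sigma}, and let $g_k'\to\gamma_0^m$ be orbits of $X_k$. If $g_k'$ does not cover $g_k$, then $\int_{g_k'}\sigma_k=0$. If it does, and $\beta$ is a loop sufficiently close to $g_k'$ that winds $w$ times around $g_k$, then $\int_\beta\sigma_k=w-m\theta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normalized differences $(g_k-g_k')/\max|g_k-g_k'|$ subconverge to a nonzero periodic solution of the linearized flow. This proves (1). For (2), traverse the loop often enough that each factor of $\Pi_k$ is periodic. By (1), each factor contributes $m\theta_0$ per traversal, except that in the second case the strand followed by $\beta$ contributes $w$.
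\end{proof}

Taking $\hH_k=\hH$, we see that for fixed $m$ and small $\rho$, every orbit of $X$ of degree $m$ in $N_\rho$, other than $\gamma_0^m$, winds $m\theta_0$ times around $\gamma_0$.

Now let $\tilde u$ be holomorphic, with conformal coordinates $(s,t)$, and let $\eta=\pi\p_su$. Then $\pi\p_tu=J\eta$ and
\begin{equation}\label{eqn:wedge}
\p_su\wedge\p_tu=\eta\wedge J\eta+\lambda(\p_tu)\,\eta\wedge X+\lambda(\p_su)\,X\wedge J\eta .
\end{equation}
For a unitary connection on $\xi$, differentiating $u^*\pi=\eta\,ds+J\eta\,dt$ gives
$$
J\nabla_s\eta-\nabla_t\eta=(d^\nabla\pi)(\p_su,\p_tu).
$$
By \eqref{eqn:wedge}, in a unitary trivialization $f=\eta$ solves an equation
\begin{equation}\label{eqn:linear}
\p_sf+i\p_tf+Sf=0,
\end{equation}
where the real $2\times2$ matrix $S$ is a smooth function of $u$ and $du$. In particular $\pi Tu$ has isolated zeros on a nontrivial curve. Since $(d^\nabla\pi)(X,\eta)=\nabla_X\eta-\lL_X\eta$, along a trivial cylinder the equation becomes $\p_sf=A_\gamma f$.

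In a tube we also consider $\zeta=z\circ u$, which satisfies
\begin{equation}\label{eqn:zeta}
dz(\eta)=\p_s\zeta-\lambda(\p_su)\,dz(X),\qquad
dz(J\eta)=\p_t\zeta-\lambda(\p_tu)\,dz(X).
\end{equation}
Along $\gamma_0$ we have $dz(X)=0$ and $J=i$. So if $\tilde u$ is $\tilde J$--holomorphic, $\zeta$ also solves an equation of the form \eqref{eqn:linear}, which again becomes $\p_sf=A_\gamma f$ along a trivial cylinder.

To measure the distance of a loop from $\gamma_0$ we use
$$
I(s)=\int_{u(s,\cdot)}|z|^2\,d\tau .
$$
On an orbit in $N$, this integral vanishes only if the orbit covers $\gamma_0$. If the gradient is bounded, Stokes' theorem and \eqref{eqn:wedge} give
\begin{equation}\label{eqn:I}
|I(s')-I(s)|\le C\int_s^{s'}\|\eta\| .
\end{equation}

\begin{lemma}\label{lemma:decay}
Given $m$ and $B$, there are $\rho,R>0$ with the following property. Let $\tilde u:[s_0,s_1]\times S^1\to\RR\times N_\rho$ be holomorphic for $\tilde J$, or for $\tilde J_k$ with $k$ large, with $|d\tilde u|\le B$ and loops of degree $m$. If $\eta$ has no zeros and $\wind(\eta)\ne m\theta_0$, then
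$$
\|\eta(s)\|\le 2^{1-\min(s-s_0,\,s_1-s)/R}\max|\eta| .
$$
\end{lemma}

\begin{proof}
By iteration, it suffices to show $\|\eta(0)\|\le\frac12\max|\eta|$ on $[-R,R]\times S^1$. Suppose this fails for a sequence with $\rho\to0$, $R\to\infty$ and $k\to\infty$. The maps subconverge to a cylinder in $\RR\times\gamma_0$ of degree $m$ with bounded gradient, hence to the trivial cylinder over $\gamma=\gamma_0^m$. The sections $\eta/\|\eta(0)\|$ are bounded by $2$, so they subconverge to a nonzero bounded solution of $\p_sf=A_\gamma f$ on $\RR\times S^1$. Such a solution lies in $\ker A_\gamma$. By \eqref{eqn:eigen} it has winding $m\theta_0$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:profile}
Suppose a positive end has $\gamma=\gamma_0^m$ as its only limit orbit, $\zeta$ has no zeros, and $e^{cs}\zeta\to0$ for some $c\ge0$. Then there is a sequence $s_n\to\infty$ such that $\zeta(s_n+\cdot,\cdot)/\|\zeta(s_n)\|$ converges in $\Cloc((-1,\infty)\times S^1)$ to a solution of $\p_sf=A_\gamma f$ of the form
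$$
f(s,t)=e^{\mu s}\big(e(t)+o(1)\big)\qquad\text{in $C^1$ as }s\to\infty,
$$
where $e$ is an eigenfunction with eigenvalue $\mu\le-c$.
\end{lemma}

\begin{proof}
Since $S$ is bounded, \eqref{eqn:linear} gives
$$
\frac d{ds}\int_{S^1}\log|\zeta|\,dt=2\pi\wind(\zeta)+O(1).
$$
So $G(s)=\max_{s'\ge s}e^{cs'}\|\zeta(s')\|$ decays at most exponentially. There are thus a constant $K$ and arbitrarily large $s$ with $G(s-1)\le KG(s)$. Let $s_n\ge s$ be the points at which the corresponding maxima $G(s)$ are attained. The normalized shifts are bounded by $Ke^{-cs}$ on $[-1,\infty)\times S^1$ and have norm $1$ at $s=0$. They subconverge to a nonzero solution obeying the same bound. Its expansion in eigenfunctions has the stated leading term.
\end{proof}

\section{Intersection theory}

We need only local facts \cite{MW}. Two holomorphic branches in a $4$--manifold either coincide or have isolated intersections. An isolated intersection has positive index, and the index is $1$ only if it is transverse. By normalizing its image, a proper nonconstant holomorphic map can be written as a finite branched cover of a \emph{simple} curve, meaning one whose branches are all distinct.

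\begin{lemma}\label{lemma:injective}
If $\tilde u$ is holomorphic and $u$ is injective, then $u$ is an immersion transverse to $X$. If $\tilde u$ is also a finite energy surface, then $u$ is disjoint from its limit orbits and is an embedding.
\end{lemma}

\begin{proof}
Since $u$ is injective, $\pi Tu$ has isolated zeros. Choose a flow box $(-1,1)\times\DD$ centered at $u(x)$, and let $f$ be the $\DD$--component of $u$. The local degree $n$ of $f$ at $x$ is the intersection index of $\tilde u$ with the holomorphic strip $\RR\times(-1,1)\times\{0\}$. A punctured neighborhood of $x$ is a connected $n$--sheeted covering of a punctured disk under $f$. As $u$ is injective, the sheets are ordered by the flow coordinate, so the covering is trivial. Hence $n=1$, which gives transversality.

If a limit orbit met $u(\dot\Sigma)$, it would cross it transversely, and so would the loops $u(s_n,\cdot)$ converging to that orbit. This contradicts injectivity. The ends accumulate only on limit orbits, so $u$ is an embedding.
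\end{proof}

\begin{prop}\label{prop:nontrivial}
A limit of nicely embedded curves satisfies Theorem~\ref{thm:compact}(1).
\end{prop}

\begin{proof}
It suffices to consider components. Let $x\ne x'$ be points of nontrivial components $\tilde v,\tilde v'$, possibly the same one. We claim that $\tilde v$ near $x$ has no isolated intersection with a translate of $\tilde v'$ near $x'$. Such an intersection would persist for all nearby translates. The fibers of $v$ and $v'$ are countable, so only countably many translates have an intersection involving a nodal point. We may thus assume that neither $x$ nor $x'$ is nodal. The intersection then persists for $\tilde u_k$ and a translate of $\tilde u_k$, at distinct points of the domain. This contradicts the injectivity of $u_k$ and proves the claim. By unique continuation, two nontrivial components whose projections meet have the same image up to translation.

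Write $\tilde v=\tilde y\circ\varphi$ with $\tilde y$ simple. The image of $\tilde y$ is not invariant under a nonzero translation, since its $\omega$--energy is positive and finite. A double point of $y$ would therefore give an isolated intersection as in the claim. So $y$ is injective, and it is transverse to $X$ by Lemma~\ref{lemma:injective}.

Suppose $\deg\varphi>1$. Then $\varphi$ restricts to a nontrivial covering over some compact connected subsurface $K$ that avoids the branch values and the images of nodal points. Flowing a neighborhood of $y(K)$ along $X$ gives a collar in $M$. For large $k$, the projection of $u_k$ to $K$ in this collar is a covering isomorphic to that given by $\varphi$. Its sheets are ordered by the collar coordinate, so it is trivial, a contradiction. Hence $v$ is injective, and $\tilde v$ is nicely embedded.

Finally, suppose $x$ is not nodal and $v(x)$ lies on the orbit under a trivial component. That component provides loops of $u_k$ converging to a cover of the orbit. They must cross the image under $u_k$ of a small disk about $x$, again contradicting injectivity.
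\end{proof}

\begin{lemma}\label{lemma:torus}
Let $A\subset N$ be an embedded compact annulus transverse to the torus $\p N_\rho$, with one boundary circle inside $N_\rho$ and the other, $\beta$, outside. If $\beta$ has degree $m>0$ and winds $w$ times around $\gamma_0$, then $A\cap\p N_\rho$ contains a circle with the same degree and winding. In particular $m$ and $w$ are coprime.
\end{lemma}

\begin{proof}
Some circle of $A\cap\p N_\rho$ is essential in $A$. Let $c$ be the one nearest to $\beta$; it has degree $m$. The circles between $c$ and $\beta$ bound disks in $A$, so they have degree $0$. Being disjoint from $c$, they are not meridians, so they are null-homologous in the torus. The component of $A\setminus N_\rho$ containing $\beta$ now shows that $c$ and $\beta$ are homologous in $N\setminus\gamma_0$. An essential embedded circle in a torus represents a primitive class.
\end{proof}

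\section{Winding at the punctures}

\begin{prop}\label{prop:end}
Let $\tilde u$ be nicely embedded, and suppose the loops $\beta_n=u(s_n,\cdot)$ at a puncture of sign $\pm$ converge to $\gamma=\gamma_0^m$. After passing to a subsequence, $\eta$ has a constant winding number $w$ along $\beta_n$, and:
\begin{enumerate}
\item $\pm(\theta(\gamma)-w)\ge0$, and if this is positive then $\gamma$ is the only limit orbit at the puncture;
\item $\beta_n$ winds $w$ times around $\gamma_0$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat a positive puncture; the other case is symmetric. By Lemma~\ref{lemma:injective}, neither $\eta$ nor $\zeta$ has zeros. Also $\|\eta(s)\|\to0$. Choose a small $\rho$ as in Lemma~\ref{lemma:decay} and the remark after Lemma~\ref{lemma:orbits}.

Suppose first that $\wind(\eta)\ne\theta(\gamma)$ along infinitely many $\beta_n$, and keep only these. If the end reaches $\p N_\rho$ after $s_n$, let $s_n'$ be the first time it does. Lemma~\ref{lemma:decay} and \eqref{eqn:I} give $I(s_n')-I(s_n)\to0$, so $I(s_n')\to0$. But the loops at $s_n'$ subconverge to an orbit in $N_\rho$ that meets $\p N_\rho$. Hence the end eventually stays in $N_\rho$. The same two estimates now show that $\eta$ and $I$ decay exponentially, so $\gamma$ is the only limit orbit. For large $s$, $I(s)$ is comparable to $\int|\zeta|^2\,dt$, and $\zeta$ is Lipschitz. So $\zeta$ decays exponentially as well.

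Apply Lemma~\ref{lemma:profile} with $c>0$, obtaining $f$ and $e$ with $\mu<0$. Since $\lambda(\p_su)\to0$, \eqref{eqn:zeta} shows that the shifts of $\eta$, with the same normalization, converge to $\p_sf=e^{\mu s}(\mu e+o(1))$. Therefore
$$
\wind(\eta)=\wind(e)=\wind(\zeta),
$$
and this number is at most $\theta(\gamma)$ by \eqref{eqn:eigen}.

Now suppose $w=\theta(\gamma)$ along all $\beta_n$, so that only (2) needs proof. If $\gamma$ is the only limit orbit, apply Lemma~\ref{lemma:profile} with $c=0$. If $\mu<0$, we conclude as before. If $\mu=0$, then $\wind(\zeta)=\theta(\gamma)$ by \eqref{eqn:eigen}. If there is another limit orbit, then for small $\rho$ the times $s_n'$ exist. The loops at $s_n'$ subconverge to an orbit of degree $m$ in $N_\rho$ other than $\gamma$, and this orbit winds $\theta(\gamma)$ times around $\gamma_0$. Since $u$ avoids $\gamma_0$, so does $\beta_n$.
\end{proof}

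It follows that the gap is well defined: either it is zero for all choices, or the end converges to one orbit and $w$ is eventually constant. A change of trivialization alters $\theta(\gamma)$ and both winding numbers by the same integer, so the proposition holds in any trivialization.

\section{The genus bound}

Let $\tilde u_k=(a_k,u_k)$ be as in Theorem~\ref{thm:compact}, with energy at most $E_0$. Constants denoted by $C$ are independent of $k$. Drift can make the homology classes of the $u_k$ unbounded. We show that this does not affect the pairings that determine the Euler characteristic.

Let $\zZ$ be the space of integral $1$--cycles in $M$ of mass at most $4E_0$, with the flat metric. We use three facts from \cite[4.2.17, 4.2.25, 4.4.2]{Federer}: $\zZ$ is compact; each cycle is a sum of Lipschitz loops whose lengths add up to its mass; and nearby cycles differ by the boundary of a chain of small mass. Let $\oO\subset\zZ$ consist of the finite sums of periodic orbits of $X$, including the empty sum. By the Arzel\`a--Ascoli theorem, any sequence in $\oO$ has a subsequence whose summands converge smoothly. So $\oO$ is compact.

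Let $F$ be a closed $2$--form with integral periods. Fix a reference cycle $L_0$ in each homology class, and put $h(L)=\int_ZF$, where $\p Z=L-L_0$. This defines a continuous map $h:\zZ\to\RR/\ZZ$.

\begin{lemma}\label{lemma:flux}
Suppose there is a continuous function $\psi:\oO\to\RR$ such that $h-\psi$ takes only countably many values in $\RR/\ZZ$. Then for all large $k$ and all $c<c'$,
$$
\Big|\int_{\{c\le a_k\le c'\}}u_k^*F\Big|\le C .
$$
\end{lemma}

\begin{proof}
The map $h-\psi$ omits a value, so $h|_\oO$ has a continuous lift to $\RR$. By Tietze's theorem, this extends to a continuous lift $H$ of $h$ on a compact neighborhood $\uU$ of $\oO$.

For $n\in\ZZ$, let $e_n$ be the $\omega$--energy of $\tilde u_k$ in $\{n\le a_k\le n+1\}$. By \eqref{eqn:slab}, \eqref{eqn:wedge} and the Cauchy--Schwarz inequality, the projection of this region to $M$ has area at most $C\sqrt{e_n}$. By the coarea formula, there is a regular value $c_n\in[n,n+1]$ whose level set has length at most $3E_0$ and satisfies $\int|\pi_k\dot\beta|\le3\sqrt{E_0e_n}$, where $\beta$ parametrizes its projection. Let $L_n\in\zZ$ be this projection, oriented as the boundary of $\{a_k\le c_n\}$. Then $\lambda_k\ge0$ along $L_n$.

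Any limit of such cycles with $k\to\infty$ and $e_n\to0$ annihilates the $1$--forms that vanish on $X$, and is nonnegative on nonnegative multiples of $\lambda$. Its loops are therefore positively tangent to $X$, so it lies in $\oO$. Consequently there is an $\epsilon>0$ such that, for large $k$, the inequality $e_n+e_{n+1}<\epsilon$ implies $L_n,L_{n+1}\in\uU$. Shrinking $\epsilon$ and using the area estimate, we may also assume that both
$$
\int_{\{c_n\le a_k\le c_{n+1}\}}u_k^*F\qquad\text{and}\qquad H(L_{n+1})-H(L_n)
$$
have absolute value less than $1/2$. They agree modulo $\ZZ$, so they are equal.

At most $2E_0/\epsilon$ values of $n$ violate the inequality, and each contributes at most $C$ to the integral. Between these values the sum telescopes, and $H$ is bounded.
\end{proof}

\begin{prop}\label{prop:genus}
The genus of $\tilde u_k$ is bounded.
\end{prop}

\begin{proof}
It suffices to obtain a bound along a subsequence of any given subsequence. Assume the number of punctures and their signs $\epsilon_j$ are constant, and write $\delta_{j,k}$ for the gaps. For each $k$, cut off the ends at a common large height $|a_k|=c+o(1)$, along loops $\beta_j$ that are arbitrarily close to limit orbits $\gamma_{j,k}$ and satisfy Prop.~\ref{prop:end}. Call the resulting compact surface $\Sigma_k'$. By \eqref{eqn:slab}, Lemma~\ref{lemma:flux} also bounds integrals over $\Sigma_k'$. We may assume that each $\gamma_{j,k}$ converges as $k\to\infty$.

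\emph{Step 1: $\chi(\dot\Sigma_k)=-\sum_j\delta_{j,k}+O(1)$.} Choose a unitary connection on $\xi$, written locally as $d-2\pi i\alpha$, with Chern form $F=d\alpha$. The function $\psi(\gamma)=\int_\gamma\alpha-\theta(\gamma)$ is independent of the trivialization and extends additively to a continuous function on $\oO$. Up to a constant depending on the homology class, $h-\psi$ is the sum of the rotation numbers modulo $\ZZ$. Degenerate simple orbits have integer rotation number, and there are only countably many nondegenerate ones. So Lemma~\ref{lemma:flux} applies to $F$.

Since $u_k$ is transverse to $X_k$, we have $T\Sigma_k'\cong u_k^*\xi_k\cong u_k^*\xi$. Under this isomorphism the outward normal along $\beta_j$ corresponds to $\epsilon_j\eta$, whose winding number is $\theta(\gamma_{j,k})-\epsilon_j\delta_{j,k}$. The Poincar\'e--Hopf theorem gives
$$
\chi(\dot\Sigma_k)=\int_{\Sigma_k'}u_k^*F+\sum_j\epsilon_j\Big(\theta(\gamma_{j,k})-\int_{\beta_j}\alpha\Big)-\sum_j\delta_{j,k}.
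$$
The first term is bounded by the lemma, and the second because the orbits converge.

\emph{Step 2: the gaps are bounded.} Fix a puncture, and let $g_k$ be the simple orbit underlying its chosen limit orbit. We may assume $g_k\to\gamma_0^r$. In a tube about $\gamma_0$, choose a cutoff function $\kappa(|z|)$ equal to $1$ on $N_{2\rho}$, and set
$$
\sigma=\kappa\cdot\Big(\frac1{2\pi}\,d\arg z-\theta_0\,d\tau\Big).
$$
Then $F=d\sigma$ extends to a smooth closed form on $M$ with integral periods. Put $\psi(\gamma)=\int_\gamma\sigma$ if $\gamma$ does not cover $\gamma_0$, and $\psi(\gamma_0^m)=0$. The additive extension of $\psi$ to $\oO$ is continuous by Lemma~\ref{lemma:orbits}(1). By Stokes' theorem, $h-\psi$ depends modulo $\ZZ$ only on the homology class of the cycle and the multiplicity of $\gamma_0$ in it. So Lemma~\ref{lemma:flux} applies again.

On $\{|z|\ge\rho\}$, let $f_k$ be the branch of $\frac1{2\pi}\arg(\Pi_k/z^r)$ that is close to $0$. Define $\hat\sigma_k$ on $M\setminus g_k$ to be $\sigma_k$ on $N_{2\rho}$ and $r\sigma+d(\kappa f_k)$ outside $N_\rho$. These agree on the overlap, and $d\hat\sigma_k=rF$. Since $u_k$ avoids $g_k$,
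$$
r\int_{\Sigma_k'}u_k^*F=\sum_j\epsilon_j\int_{\beta_j}\hat\sigma_k .
$$
If $\gamma_{j,k}$ covers $g_k$, then the $j$th term is $-\delta_{j,k}+o(1)$, by Prop.~\ref{prop:end}(2) and Lemma~\ref{lemma:orbits}(2). Otherwise the term is bounded. Indeed, if $\gamma_{j,k}$ converges to a cover of $\gamma_0$, it vanishes by Lemma~\ref{lemma:orbits}(2); if not, then $\hat\sigma_k\to r\sigma$ near the limit. The gaps are nonnegative, so the gap of the chosen puncture is bounded.
\end{proof}

\section{Proofs of the main results}

Assume now that nicely embedded curves $\tilde u_k$ converge to a stable building. We pass to subsequences freely. Let $P$ be a cluster over a simple orbit $\gamma_0$, and fix a tube $N$. Each orbit exit and each end of $P$ has a degree $m>0$. It also has a sign $\epsilon$, which is $+1$ if $s$ increases as we move out of $P$ and $-1$ otherwise. Since $\eta_k=\pi_k\p_su_k$ has no zeros, it has a constant winding number along the corresponding neck for as long as the neck stays in $N$.

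\begin{lemma}\label{lemma:exit}
At an orbit exit, the winding number of $\eta_k$ is a constant $w$ with
$$
\epsilon(w-m\theta_0)\ge0 .
$$
Moreover, the neck can be followed outward from $P$, without leaving $N$, to loops that converge to a loop $\beta\subset N\setminus\gamma_0$ winding $w$ times around $\gamma_0$.
\end{lemma}

\begin{proof}
By symmetry assume $\epsilon=+1$, and write $\gamma=\gamma_0^m$. Suppose first that the exit is a straight neck leading to a nontrivial component $\tilde v$. Then $\gamma$ is the only limit orbit of the corresponding negative end of $\tilde v$. This component is nicely embedded by Prop.~\ref{prop:nontrivial}, so Prop.~\ref{prop:end} gives the claim, with $\beta=v(s,\cdot)$ for some $s\ll0$.

Otherwise a neck that is not straight begins at $s=0$ on a trivial component of $P$. Choose $\rho$ small enough for Lemma~\ref{lemma:decay} and the remark after Lemma~\ref{lemma:orbits}, and so small that the neck leaves $N_{2\rho}$ along a deep sequence. Let $s_k'$ be the first time at which it meets $\p N_\rho$. This sequence is deep, so it gives a neck cylinder $\tilde v$. The projection $v$ maps $(-\infty,0]\times S^1$ into $N_\rho$ and meets $\p N_\rho$. If $\gamma$ is the only limit orbit at the negative end of $\tilde v$, then $\tilde v$ is nontrivial and we conclude as before.

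If not, this end has a limit orbit $\beta\ne\gamma$ of degree $m$ in $N_\rho$, and $\beta$ winds $m\theta_0$ times around $\gamma_0$. By a diagonal argument, there are $s_k\to\infty$ with $s_k'-s_k\to\infty$ such that the loops at $s_k$ converge to $\beta$. There are also $s_k''\to\infty$ with $s_k''<s_k$ such that the loops at $s_k''$ converge to $\gamma$. If $\wind(\eta_k)\ne m\theta_0$ for infinitely many $k$, then Lemma~\ref{lemma:decay} on $[0,s_k']$ and \eqref{eqn:I} give $I(s_k)-I(s_k'')\to0$. This is impossible, since $I(s_k'')\to0$ while $\int_\beta|z|^2d\tau>0$. Hence $w=m\theta_0$.
\end{proof}

We call $(m,w)$ the \emph{type} of the orbit exit, and define the \emph{flux}
$$
\phi(P)=\#\{\text{nodal exits}\}+\sum_{\text{orbit exits}}|w-m\theta_0| .
$$
The following theorem is the precise form of the results announced in the introduction.

\begin{thm}\label{thm:cluster}
After passing to a subsequence, every cluster lies over a simple orbit. For a cluster $P$ over $\gamma_0$, the following hold.
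\begin{enumerate}
\item The exits of all clusters over $\gamma_0$ are either all nodal, or all orbit exits of a single type $(m,w)$ with $m$ and $w$ coprime.
\item If $\phi(P)=0$, then $P$ is cylindrical and the gaps of its ends tend to zero.
\item If $\phi(P)>0$, then for large $k$ the limit orbits of $\tilde u_k$ contained in a sufficiently small tube about $\gamma_0$ cover a braid with $b\ge1$ strands. Each component of this braid belongs to an end of $P$ whose gap stays bounded away from zero, and
$$
\chi(P)=(1-b)\,\phi(P).
$$
In this case $P$ is cylindrical if and only if $b=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $P$ be any cluster, with $n$ nodal exits. Form a compact surface $P_k\subset\dot\Sigma_k$ from the part of the domain belonging to $P$, as follows. At a nodal exit, cut along a small circle about the nodal point of the nontrivial component. At an orbit exit, cut along the loop given by Lemma~\ref{lemma:exit}. At an end, cut along a loop sufficiently close to a limit orbit of $\tilde u_k$, as in Prop.~\ref{prop:end}. Then $\chi(P_k)=\chi(P)$, and $u_k(P_k)$ lies in the tube $N$, or in a small ball if $P$ projects to a point.

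\emph{Step 1: the Euler characteristic.} The isomorphism $\pi_kTu_k$ trivializes $TP_k$. In this trivialization, the total winding of the outward normal along $\p P_k$ is $\chi(P)$. Each nodal exit contributes $1$, because the nontrivial component is transverse to $X$ at the nodal point.

If $P$ projects to a point, this says $\chi(P)=n$. By \eqref{eqn:stable}, $n=0$ and $P$ has no constant components. Then $P$ is a single node, for which $n=2$, a contradiction. So $P$ lies over an orbit $\gamma_0$.

Label the orbit exits and ends by $j$, with signs $\epsilon_j$, degrees $m_j$ and windings $w_j$. Each contributes $\epsilon_jw_j$, and integrating $d\tau$ over $\p P_k$ gives $\sum_j\epsilon_jm_j=0$. For an end, put $\delta_j=\epsilon_j(m_j\theta_0-w_j)$. Using Lemma~\ref{lemma:exit}, we obtain
\begin{equation}\label{eqn:PH}
\chi(P)=\phi(P)-\sum_{\text{ends}}\delta_j .
\end{equation}
The ends of $P$ are straight, so their limit orbits converge to $\gamma_0^{m_j}$ as $k\to\infty$. Hence $\delta_j$ differs by $o(1)$ from the gap of the corresponding puncture of $\tilde u_k$. As $\delta_j$ lies in a fixed coset of $\ZZ$, it is nonnegative for large $k$. By \eqref{eqn:PH} it is bounded, so we may assume it is constant. If $\delta_j>0$, the end has a unique limit orbit for large $k$.

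\emph{Step 2: linking with an asymptotic orbit.} Let $g_k\to\gamma_0^r$ be any simple orbits underlying limit orbits of $\tilde u_k$, not necessarily at ends of $P$. By Lemma~\ref{lemma:injective}, $u_k$ avoids $g_k$. So the closed form $\sigma_k$ of \eqref{eqn:sigma} integrates to zero over $\p P_k$.

The loops at the exits stay a definite distance from $\gamma_0$. Thus for large $k$, a nodal exit contributes $r$, and an orbit exit contributes $r\epsilon_j(w_j-m_j\theta_0)$. By Prop.~\ref{prop:end}(2) and Lemma~\ref{lemma:orbits}(2), an end contributes $-\delta_j$ if its chosen limit orbit covers $g_k$, and $0$ otherwise. Therefore
\begin{equation}\label{eqn:link}
\sum_{\substack{\text{ends $j$ of $P$}\\ \text{over }g_k}}\delta_j=r\,\phi(P).
\end{equation}

Let $B_k$ be the union of the simple orbits belonging to ends of $P$ with $\delta_j>0$. We may assume it has a constant number $b\ge0$ of strands in $N$. Summing \eqref{eqn:link} over its components gives $\sum\delta_j=b\,\phi(P)$. By \eqref{eqn:PH},
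$$
\chi(P)=(1-b)\,\phi(P).
$$
A cluster over an orbit is not a single node, so it is cylindrical exactly when $\chi(P)=0$. If $\phi(P)=0$, this proves (2). If $\phi(P)>0$, then $b\ge1$ by \eqref{eqn:stable}, and \eqref{eqn:link} shows that every sequence $g_k$ as above eventually lies in $B_k$. Limit orbits contained in shrinking tubes subconverge to covers of $\gamma_0$, because their periods are bounded. This proves (3).

\emph{Step 3: the types of the exits.} Choose $\rho$ so small that $N_\rho$ is disjoint from the limits of all the exit loops over $\gamma_0$, and such that $\p N_\rho$ is transverse to every $u_k$. By Lemmas~\ref{lemma:exit} and~\ref{lemma:torus}, an orbit exit of type $(m,w)$ gives a circle of class $(m,w)$ in $u_k(\dot\Sigma_k)\cap\p N_\rho$. For small $\rho$, a nodal exit gives a meridian, since the nontrivial component crosses $\gamma_0$ transversely. These circles are components of an embedded $1$--manifold in a torus, so they are parallel. This proves (1).
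\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
The number of punctures is bounded by \eqref{eqn:slab}, and the genus by Prop.~\ref{prop:genus}. Prop.~\ref{prop:compactness} gives a convergent subsequence, and Prop.~\ref{prop:nontrivial} gives (1). For (2), insert the trivial cylinder over the breaking orbit $\gamma_0^m$. Its cluster has no ends, so its flux is zero by Theorem~\ref{thm:cluster}(3). It is therefore cylindrical, and its exits have type $(m,w)$ with $w=m\theta_0$. Since $m$ and $w$ are coprime, $\gamma_0^m$ is minimally resonant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose no subsequence has a fast collision. A cluster with $\phi>0$ and $b\ge2$ would provide one, by Theorem~\ref{thm:cluster}(3). So all clusters are cylindrical, and this remains true after inserting neck cylinders. Every node and every trivial or constant component belongs to a cluster. Hence there are no nodes or constant components, and all trivial pieces are trivial cylinders. Each cluster either has an exit or is the whole building, so by Theorem~\ref{thm:cluster}(1), trivial cylinders over the same simple orbit have the same multiplicity. Together with Theorem~\ref{thm:compact}, this shows that the limit is nicely embedded.

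Conversely, suppose a subsequence has a fast collision at $\gamma_0$, with orbits $g_k,g_k'$ and punctures $p_k$. We may assume that all $p_k$ correspond to one puncture of the limit. For each $k$ this end has a unique limit orbit. Choose a deep sequence $s_k$ so far out that, beyond $s_k$, all loops are within $1/k$ of that orbit. Inserting the trivial cylinder obtained at a deep sequence beyond $s_k$ makes the half-infinite neck straight. It is then an end of a cluster $P$ over $\gamma_0$, and its gap does not tend to zero. So $\phi(P)>0$ by Theorem~\ref{thm:cluster}(2). The braid in Theorem~\ref{thm:cluster}(3) contains $g_k$ and $g_k'$, so $b\ge2$. Thus $P$ contains a node or a trivial component that is not a trivial cylinder. The insertion added only a trivial cylinder, so the original limit is not nicely embedded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In case (1) there are no collisions, by definition. In case (2), suppose limit orbits converge to $\gamma_0^m$. This orbit is nondegenerate, hence so is $\gamma_0$. Let $\hat g_k\to\gamma_0$ be its continuation to an orbit of $X_k$. By Lemma~\ref{lemma:orbits}(1), the limit orbits equal $\hat g_k^m$ for large $k$. So again there are no collisions, and Theorem~\ref{thm:criterion} applies.
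\end{proof}

\end{document}
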